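# A short proof of the classification of RB probabilistic powerdomains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved that the probabilistic powerdomain of a dcpo is an RB-domain exactly when it is a pointed bc-domain, and exactly when all principal ideals of the dcpo are chains. In the normalized case a least element is also required. His proof imports its hardest step, the theorem of Chen, Kou and Lyu that the powerdomain of the four-point diamond is not RB. We give a short proof of the whole classification, including that step. The main new ingredient is a five-term identity for a second difference.

## 1. Introduction

### The theorem

Throughout, $P$ is a nonempty dcpo, directed sets are nonempty, and *open* means Scott-open. Each set $P\setminus{\downarrow}x$ is open. A *lower fork* is a triple $(x,y,t)$ with $x,y\le t$ and $x,y$ incomparable.

A *valuation* is a monotone map $\mu$ from the open sets to $[0,\infty]$ that vanishes on $\varnothing$, preserves directed unions, and is *modular*:
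$$\mu(U)+\mu(V)=\mu(U\cap V)+\mu(U\cup V).$$
Ordered pointwise, the valuations form a dcpo $\mathcal V(P)$ in which directed suprema are pointwise. The conditions $\mu(P)\le1$ and $\mu(P)=1$ define the sub-dcpos $\mathcal V_{\le1}(P)$ and $\mathcal V_1(P)$. The Dirac valuation at $x$ is $\delta_x$.

A *deflation* on a dcpo is a Scott-continuous self-map $r\le\mathrm{id}$ with finite image. An *RB-domain* is a dcpo whose identity is the pointwise supremum of a directed family of deflations. It need not have a least element.

We write $u\ll v$ ("way below") if every directed set with supremum above $v$ has a member above $u$. A dcpo is *continuous* if each element is the directed supremum of the elements way below it. A *pointed bc-domain* is a continuous dcpo with a least element in which every nonempty bounded set has a supremum.

**Theorem** (Chen [1]). *Let $P$ be a nonempty dcpo and let $\mathcal W$ be one of $\mathcal V_1(P)$, $\mathcal V_{\le1}(P)$, $\mathcal V(P)$. The following are equivalent.*

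- **(a)** *$\mathcal W$ is an RB-domain.*
- **(b)** *$\mathcal W$ is a pointed bc-domain.*
- **(c)** *$P$ has no lower fork and, if $\mathcal W=\mathcal V_1(P)$, $P$ has a least element.*

### Previous work

For a finite rooted tree $T$, Jung and Tix [5, Theorem 13] proved that $\mathcal V_{\le1}(T)$ is RB. Goubault-Larrecq [6, Lemma 6.8] showed that $\mathcal V_1(T)$ is a bc-domain.

Chen, Kou and Lyu [2] proved that rooted trees are the only nonempty finite posets for which $\mathcal V_1$ is RB. In particular, they settled the diamond. They identify the cone of the stochastic order and its extreme rays, and then study a cone generated by rank-one matrices. The argument uses convex separation, Lipschitz epigraphs, Rademacher's theorem and integration by parts.

Chen [1] obtained the Theorem using two substantial imported results: the diamond case of [2], and the continuity of powerdomains of continuous dcpos, which goes back to Jones and Plotkin [7].

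Related obstructions separate FS-domains from RB-domains, by work of Chen, Kou and Lyu [3] and, independently, Abbadini [4]. Abbadini's theorem concerns formal squares, whose order is locally the order $\preceq$ of Section 2 in other coordinates. He proves a Minkowski-content slicing estimate for local upper envelopes and derives from it a growth bound for the mean radius.

The only earlier proof of the full Theorem that I know is [1] combined with [2]. (The recent preprint [9] cites [1]. I have not seen its text, so the comparison here does not cover it.)

### What is new

The statement is Chen's. The contribution is a shorter and more elementary proof, which includes both results imported by [1] in the cases needed.

| Step | In [1] and [2] | Here |
|---|---|---|
| Basic obstruction | Cone duality, matrix cones, differentiation of Lipschitz functions | One difference identity and a sum over the jumps of a step function |
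| Passage to general $P$ | Retract arguments for each of the three powerdomains | One direct argument |
| Least element | Convexity lemma on finite coinitial sets, then a study of least valuations | Two short paragraphs |
| Bounded suprema | Induction over finite forests, then a limit | The usual formula for a supremum of measures |
| Continuity of $\mathcal W$ | Cited | Proved directly |

We use Tonelli's theorem, Fatou's lemma, and one textbook fact: in a continuous dcpo, each set $\{v:u\ll v\}$ is open [8, Proposition II-1.6].

Several ideas are borrowed. Eliminating unknown functions by differencing is the classical method for Pexider-type functional equations. The finite grid in Proposition 2, and the use of one-dimensional slices in a first-order estimate, also occur in [4]. Proposition 3 combines the minimal-face idea of [2] with the directed-cover argument of [1]. The antichain formula (5) is essentially in [1].

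### A convention

The following notation lets us treat the three powerdomains together.

If $\mathcal W$ is $\mathcal V(P)$ or $\mathcal V_{\le1}(P)$, put $\bar\sigma=\sigma$ for $\sigma\in\mathcal W$.

If $\mathcal W=\mathcal V_1(P)$ and $P$ has a least element $\bot$, put
$$\bar\sigma=\sigma+(1-\sigma(P))\,\delta_\bot\qquad(\sigma\in\mathcal V_{\le1}(P)).$$
This changes $\sigma$ only on the open set $P$.

In each case $\bar\sigma$ is the least member of $\mathcal W$ above $\sigma$, and $\sigma\mapsto\bar\sigma$ is Scott-continuous. In particular, $\bar0$ is the least element of $\mathcal W$.

## 2. Four step functions

On $\mathbb R^3$ consider the linear forms
$$\ell_1(p)=p_1+p_3,\quad \ell_2(p)=p_2+p_3,\quad \ell_3(p)=p_3,\quad \ell_4(p)=p_1+p_2+p_3 .$$
Write $p\preceq q$ if $\ell_i(p)\le\ell_i(q)$ for all $i$. Fix $\Omega=(0,3)^3$ and $\varepsilon=1/12$.

**Lemma 1.** *There are no $\preceq$-monotone Borel functions $f_1,\dots,f_4:\Omega\to\mathbb R$, each with finite image, such that*
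$$f_1+f_2=f_3+f_4\qquad\text{and}\qquad \ell_i-\varepsilon\le f_i\le\ell_i\quad(i=1,\dots,4).$$

*Proof.* Suppose such functions exist. We bound a second difference of $f_1$ from above using the equation, and from below using its jumps.

Consider these four vectors.

| $v$ | $\ell_1(v)$ | $\ell_2(v)$ | $\ell_3(v)$ | $\ell_4(v)$ |
|---|---|---|---|---|
| $a=(1,0,0)$ | 1 | 0 | 0 | 1 |
| $b=(0,1,0)$ | 0 | 1 | 0 | 1 |
| $c=(-1,0,1)$ | 0 | 1 | 1 | 0 |
| $d=(0,-1,1)$ | 1 | 0 | 1 | 0 |

Each satisfies $0\preceq v$, and $a+c=b+d$. For $0<h<1/3$ define the commuting operators
$$T_vf(p)=f(p+hv),\qquad \Delta_vf=T_vf-f.$$
Let $Q=[1,2]^3$. Points of $Q$ will be shifted at most three times, so they stay in $\Omega$.

*Upper bound.* Suppose $v\in\{a,b,c,d\}$ and $\ell_i(v)=0$. The function $\varphi=\ell_i-f_i$ takes values in $[0,\varepsilon]$, and monotonicity gives $0\le\Delta_vf_i=-\Delta_v\varphi$. Hence, for every translate $B$ of $Q$ with $B$ and $B+hv$ inside $\Omega$,
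$$\int_B|\Delta_vf_i|=\int_B\varphi-\int_{B+hv}\varphi\le\varepsilon\operatorname{vol}\bigl(B\setminus(B+hv)\bigr)\le2\varepsilon h.\tag{1}$$

Since $T_aT_c=T_bT_d$, we have $\Delta_a=\Delta_b-T_a\Delta_c+T_b\Delta_d$. Apply this to $\Delta_af_1$, and substitute $f_1=f_4+f_3-f_2$ in the last term:
$$
\begin{aligned}
\Delta_a^2f_1={}&\Delta_a[\Delta_bf_1]-T_a\Delta_a[\Delta_cf_1]\\
&+T_b\Delta_a[\Delta_df_4]+T_b\Delta_d[\Delta_af_3]-T_b\Delta_d[\Delta_af_2].
\end{aligned}\tag{2}
$$
By the table, (1) applies to each of the five bracketed functions. Each term of (2) is a difference of two translates of its bracketed function. Therefore
$$\frac1h\int_Q|\Delta_a^2f_1|\le20\varepsilon.\tag{3}$$

*Lower bound.* Fix $(p_2,p_3)\in[1,2]^2$ and put $g(s)=f_1(s,p_2,p_3)$. This function is nondecreasing and has finite image, so it is a step function. Since $s+p_3-\varepsilon\le g(s)\le s+p_3$, its jumps in $(1,2)$ have total height $g(2-)-g(1+)\ge1-\varepsilon$.

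Suppose $g$ has a jump of height $j$ at $s_0\in(1,2)$. For all small $h$,
$$g(s+2h)-2g(s+h)+g(s)=\begin{cases}j,& s_0-2h<s<s_0-h,\\ -j,& s_0-h<s<s_0.\end{cases}$$
For small $h$, these intervals, taken over the finitely many jumps, are disjoint and lie in $[1,2]$. Thus
$$\liminf_{h\to0}\frac1h\int_1^2|\Delta_a^2f_1(s,p_2,p_3)|\,ds\ge2(1-\varepsilon).\tag{4}$$

Integrate (4) over $(p_2,p_3)\in[1,2]^2$. Fatou's lemma along $h=1/n$, Tonelli's theorem and (3) give $2(1-\varepsilon)\le20\varepsilon$. This is false for $\varepsilon=1/12$. ∎

## 3. The two obstructions

**Proposition 2.** *Suppose that $P$ has a lower fork $(x,y,t)$, and that $P$ has a least element if $\mathcal W=\mathcal V_1(P)$. Then $\mathcal W$ is not an RB-domain.*

*Proof.* Consider the open sets
$$O_1=P\setminus{\downarrow}y,\quad O_2=P\setminus{\downarrow}x,\quad O_3=O_1\cap O_2,\quad O_4=O_1\cup O_2.$$
None contains a least element of $P$. Their traces on $\{x,y,t\}$ are $\{x,t\}$, $\{y,t\}$, $\{t\}$ and $\{x,y,t\}$. These are the only nonempty traces an upper set can have.

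For $p\in[0,3]^3$ put
$$\sigma_p=\tfrac19(p_1\delta_x+p_2\delta_y+p_3\delta_t),\qquad \mu_p=\overline{\sigma_p}\in\mathcal W.$$
The list of traces shows that $9\mu_p(O_i)=\ell_i(p)$, and that $p\preceq q$ implies $\mu_p\le\mu_q$.

Suppose $\mathcal W$ is RB, and let $G$ be the finite grid $[0,3]^3\cap\frac\varepsilon4\mathbb Z^3$. By directedness there is a single deflation $r$ such that the functions
$$f_i(p)=9\,r(\mu_p)(O_i)$$
satisfy $f_i(q)\ge\ell_i(q)-\varepsilon/4$ for all $q\in G$ and all $i$.

The $f_i$ are $\preceq$-monotone, have finite image, and satisfy $0\le f_i\le\ell_i$. Modularity of $r(\mu_p)$ gives $f_1+f_2=f_3+f_4$. Rounding the coordinates of $p$ down to a point $q\in G$ gives
$$f_i(p)\ge f_i(q)\ge\ell_i(q)-\varepsilon/4\ge\ell_i(p)-\varepsilon.$$

It remains to check measurability. Let $p\in\Omega$. Scott-continuity gives $f_i(p)=\sup_{0<\lambda<1}f_i(\lambda p)$. For each such $\lambda$, all points $q$ near $p$ satisfy $\lambda p\preceq q$, and hence $f_i(\lambda p)\le f_i(q)$. So $f_i$ is lower semicontinuous on $\Omega$, and in particular Borel. This contradicts Lemma 1. ∎

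**Proposition 3.** *If $\mathcal V_1(P)$ admits a deflation $r$, then $P$ has a least element.*

*Proof.* Suppose $x,y\in P$ have no common lower bound. Then $U=P\setminus{\downarrow}y$ and $V=P\setminus{\downarrow}x$ cover $P$. For $s\in[0,1]$, the valuation $\nu_s=r(s\delta_x+(1-s)\delta_y)$ satisfies
$$\nu_s(U)\le s,\qquad \nu_s(V)\le1-s,\qquad \nu_s(U)+\nu_s(V)\ge1.$$
So $\nu_s(U)=s$ for every $s$, which is impossible because $r$ has finite image. Hence every finite subset of $P$ has a lower bound.

Choose finitely many points $x$ that realize all the values $r(\delta_x)$, and let $z$ be a lower bound of them. Then $r(\delta_z)\le r(\delta_x)\le\delta_x$ for every $x\in P$. So $r(\delta_z)$ vanishes on every set $P\setminus{\downarrow}x$. These sets form a directed family, by the first paragraph. Their union therefore has mass $0$ and is not all of $P$. A point outside the union lies below every $x$. ∎

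## 4. Dcpos without lower forks

In this section $P$ has no lower fork. Thus any two points with a common upper bound are comparable.

**Lemma 4.** *Let $J$ be a map from the open sets to $[0,\infty]$ such that $J(A\cup B)=J(A)+J(B)$ whenever $A,B$ are disjoint. Then $J$ is modular.*

*Proof.* Given open sets $U,V$, put $A={\uparrow}(U\setminus V)$ and $B=V\setminus A$. Then $A\subseteq U$, $B\subseteq V$ and $U\cup V=A\sqcup B$.

We claim that $B$ is an upper set. Otherwise some $b\in B$ and $a\in U\setminus V$ have a common upper bound, and so are comparable. But $a\le b$ gives $b\in A$, and $b\le a$ gives $a\in V$. Both are impossible.

It follows that $A$ and $B$ are open. Indeed, if a directed supremum lies in $U\cup V$, then so does a member of the directed set. As $A$ and $B$ are disjoint upper sets, that member lies in the same part as the supremum.

Since $U\cap V=(U\cap B)\sqcup(V\cap A)$, additivity gives
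$$J(U)+J(V)=J(A)+J(U\cap B)+J(V\cap A)+J(B)=J(U\cup V)+J(U\cap V).\qquad∎$$

**Proposition 5.** *If (c) holds, then $\mathcal W$ is a pointed bc-domain.*

*Proof.* The least element is $\bar0$.

*Bounded suprema.* Let $S\subseteq\mathcal W$ be nonempty, with an upper bound $\tau\in\mathcal W$. For open $O$ define
$$J(O)=\sup\Bigl\{\sum_{k=1}^n\mu_k(U_k)\ :\ n\ge1,\ \mu_k\in S,\ U_1,\dots,U_n\subseteq O\text{ open and pairwise disjoint}\Bigr\}.$$
This map is monotone and vanishes on $\varnothing$. It preserves a directed union $O=\bigcup_jO_j$, because each sum in the definition satisfies
$$\sum_k\mu_k(U_k)=\sup_j\sum_k\mu_k(U_k\cap O_j)\le\sup_jJ(O_j).$$
Let $A,B$ be disjoint open sets. Concatenating families gives $J(A)+J(B)\le J(A\cup B)$. Splitting each $U_k$ into $U_k\cap A$ and $U_k\cap B$ gives the reverse inequality. By Lemma 4, $J$ is a valuation.

Taking $n=1$ shows that $J$ is an upper bound of $S$. Any upper bound $\nu$ of $S$ satisfies $\sum_k\mu_k(U_k)\le\sum_k\nu(U_k)\le\nu(O)$, so $J\le\nu$. Finally, $\mu(P)\le J(P)\le\tau(P)$ for $\mu\in S$, so $J\in\mathcal W$. Hence $J=\sup S$.

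*A base of open sets.* Let $N_x$ be the interior of ${\uparrow}x$. We show that every open set $O$ equals $\bigcup_{x\in O}N_x$.

If an open set $U$ has no point strictly below $x$, then $U\cap{\uparrow}x$ is open. Indeed, a directed set with supremum in $U\cap{\uparrow}x$ has a member in $U$. That member is comparable with $x$, and hence lies above $x$.

Now let $z\in O$. If $z$ is minimal in $O$, take $x=z$ and $U=O$. Otherwise take $x<z$ in $O$ and $U=P\setminus{\downarrow}x$. In both cases $z\in U\cap{\uparrow}x\subseteq N_x\subseteq O$, as required.

*Continuity.* We have $N_y\subseteq N_x$ if $x\le y$, and $N_x\cap N_y=\varnothing$ if $x,y$ are incomparable. So a finite union of sets $N_x$ is the disjoint union of those with minimal index. For $\mu\in\mathcal W$ and open $O$, it follows that
$$\mu(O)=\sup\Bigl\{\sum_{x\in F}\mu(N_x):F\subseteq O\text{ a finite antichain}\Bigr\}.\tag{5}$$

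Take such an $F$ and discard the points with $\mu(N_x)=0$. Choose reals $0\le s_x<\mu(N_x)$ and put $\sigma=\sum_{x\in F}s_x\delta_x$. Then $\sigma(P)\le\mu(P)$, so $\bar\sigma\in\mathcal W$ is defined.

We claim that $\bar\sigma\ll\mu$. A directed subset of $\mathcal W$ with supremum above $\mu$ contains a $\nu$ with $\nu(N_x)\ge s_x$ for all $x\in F$. For every open $U$, the sets $N_x$ with $x\in F\cap U$ are disjoint subsets of $U$, so
$$\sigma(U)\le\sum_{x\in F\cap U}\nu(N_x)\le\nu(U).$$
Thus $\sigma\le\nu$, and so $\bar\sigma\le\nu$. This proves the claim.

Since $\bar\sigma(O)\ge\sum_{x\in F}s_x$, formula (5) shows that $\mu$ is the pointwise supremum of the elements way below it. These elements form a directed set: $\bar0$ is one of them, and the join of any two exists and is again way below $\mu$. ∎

## 5. Proof of the Theorem

**(a) ⇒ (c).** If $\mathcal W=\mathcal V_1(P)$, then $P$ has a least element by Proposition 3. In all three cases, Proposition 2 then excludes lower forks.

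**(c) ⇒ (b).** This is Proposition 5.

**(b) ⇒ (a).** We recall the standard argument. For finite $E\subseteq\mathcal W$ put
$$r_E(\mu)=\sup\{\nu\in E:\nu\ll\mu\},$$
where the empty supremum is the least element. This map is monotone, lies below the identity, and takes at most $2^{|E|}$ values. It is Scott-continuous because $E$ is finite and each set $\{\mu:\nu\ll\mu\}$ is open. The deflations $r_E$ increase with $E$, and their supremum is the identity because $\mathcal W$ is continuous. ∎
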